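\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}

\title{Sharp Bounds for the Spacetime Bartnik Mass of Black Holes and the Failure of Temporal Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quasilocal mass of Andersson, Khuri, Mars and Simon for domains with weakly trapped, mean convex boundary. We show that it does not depend on the extrinsic curvature, and we replace its positivity by sharp upper and lower bounds in terms of the metric. A flat ball of radius $R$ bounded by an apparent horizon has mass exactly $R/4$, half of the irreducible mass. Secondly, we give vacuum counterexamples to the two temporal monotonicity theorems stated by those authors. Monotonicity along a stable horizon is restored, for all time and with matter, by taking the supremum over interior slicings. The sharp lower bounds use the recently announced spacetime Penrose inequality.
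\end{abstract}

\section{Introduction}

\subsection{Motivation}

Bartnik \cite{Bartnik} proposed to measure the mass of a piece $\Om$ of initial data by the least ADM mass of its asymptotically flat extensions. The extensions must satisfy an energy condition, and a second condition which stops $\Om$ from being hidden behind a small horizon. Andersson, Khuri, Mars and Simon \cite{AKMS} recently studied, outside of time symmetry, the mass $m(\Om)$ for which the second condition forbids closed minimal surfaces to leave $\Om$. They proved that $m(\Om)>0$ if $\Om$ is bounded by an apparent horizon or has asymptotically flat ends. Their lower bound combines an unspecified local area estimate with the Penrose-like inequality of \cite{ABKK}, whose constant is not sharp. They also stated two theorems asserting that, in vacuum and for a short time, $m(\Om)$ does not decrease along spacelike tubes.

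In this work we first improve positivity to a sharp inequality (Theorem \ref{low}), and complement it with an existence theorem and an upper bound (Theorem \ref{up}). We show that the mass of a black hole depends only on the metric of the slice (Theorem \ref{indep}), and compute it for a class of domains (Theorem \ref{exact}). These results show that both monotonicity theorems of \cite{AKMS} are false as stated (Theorem \ref{fail}). We then prove two monotonicity statements which need neither vacuum nor a short time interval (Theorems \ref{nested} and \ref{envelope}).

The closest earlier computations concern extensions in which the given horizon remains outermost. In time symmetry, Mantoulidis and Schoen \cite{MS} showed that the Bartnik mass of a strictly stable minimal sphere $\Sigma$ is its irreducible mass $\sqrt{|\Sigma|/16\pi}$. The corresponding upper bound for stable apparent horizons is due to Lin, as reported by McCormick and Wolff \cite{MW}, who treat further spacetime data. We borrow from these works the idea of joining a collar to a Schwarzschild slice. The class of \cite{AKMS} also admits trapped regions outside $\Om$, and we will see that this always lowers the mass. That a trapped region can hide area from infinity is familiar from the example of Ben-Dov \cite{BenDov}.

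\subsection{Standard Definitions}

Initial data sets $(M,g,k)$ are smooth, connected, orientable and $3$-dimensional. We set
\[
16\pi\mu=R+(\Tr k)^2-|k|^2,\qquad 8\pi J=\dv\big(k-(\Tr k)g\big),
\]
and refer to $\mu\ge|J|$ as the \emph{dominant energy condition} (DEC). As in \cite{AKMS}, an end is \emph{asymptotically flat} (AF) if for some $q>\frac12$ the metric is Euclidean up to $O_2(r^{-q})$, and $k=O_1(r^{-q-1})$, $\mu,J=O(r^{-2q-2})$, $\Tr k=O(r^{-2q-1})$. The ADM mass is the Lorentz length of the ADM energy-momentum vector.

For a closed surface $\Sigma$ with outer normal $\nu$ we write $H=\dv_\Sigma\nu$, $P=\Tr_\Sigma k$ and $\theta_+=H+P$. The surface is a \emph{marginally outer trapped surface} (MOTS) if $\theta_+=0$, and we call it \emph{strictly trapped} if $P<-|H|$. A MOTS is \emph{strictly stable} if the linearization $L$ of $\theta_+$ under variations along $\nu$ has positive principal eigenvalue. A \emph{marginally outer trapped tube} (MOTT) is a hypersurface of a foliated spacetime which meets each slice in a MOTS. If $n$ is the future unit normal of the slices and $Nn+\zeta\nu$ is the velocity of these MOTS, then
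\begin{equation}\label{tube}
L(\zeta-N)=N\big(|\chi_+|^2+\mathrm{Ric}(n+\nu,n+\nu)\big),
\end{equation}
where $\chi_+$ is the null second fundamental form \cite{AMS}. A strictly stable MOTS lies in a MOTT, and its operator $L$ obeys the strong maximum principle \cite{AMS}.

We will use the following result of \cite[Section 1.1]{OAI}, in its version for weak decay in dimension three.

\medskip
\noindent\textbf{Penrose inequality.} \emph{Let $(X,g,k)$ be complete with one AF end and nonempty compact boundary. Assume the DEC, and that $\theta_+\le0$ on $\partial X$ for the normal pointing into $X$. Then the ADM mass is at least $\sqrt{A_{\min}/16\pi}$. Here $A_{\min}$ is the infimum of $|\partial D|$ over connected smooth closed domains $D\subset X$ which contain the end, with any part of $\partial D$ lying in $\partial X$ counted.}
\medskip

Since \cite{OAI} is a recent preprint, we record where it enters. It is used in Theorem \ref{low}, for the lower bounds in Theorems \ref{exact} and \ref{envelope}, and in Theorem \ref{fail}(ii). Theorems \ref{up}, \ref{indep}, \ref{fail}(i) and \ref{nested} do not depend on it.

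\subsection{Definitions of Bartnik type}

Throughout, $(\Om,g,k)$ has nonempty compact boundary, and is either compact or has finitely many AF ends. Let $\mathbf b$ be a nonempty union of boundary components.

\begin{defn}[\bf Bartnik-Type Mass \cite{AKMS}]
A $\mathbf b$-admissible extension is a complete AF data set $(M,g,k)$ without boundary, which contains $(\Om,g,k)$, satisfies the DEC, and has exactly one further end, called designated. The component of $M\setminus\Om$ containing this end must have boundary $\mathbf b$, and
\begin{equation}\label{NM}
\text{every closed minimal surface of $(M,g)$ lies in $\Om$.}
\end{equation}
The mass $m_{\mathbf b}(\Om)$ is the infimum of the ADM masses of the designated ends, with $\inf\emptyset=\infty$. We omit $\mathbf b$ when $\mathbf b=\partial\Om$.
\end{defn}

\begin{defn}[\bf Black Hole Domain]
We call $(\Om,g,k)$ a black hole domain if $H>0$ and $\theta_+\le0$ on $\partial\Om$, and the data are the restriction of slightly larger data satisfying the DEC.
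\end{defn}

The last requirement is necessary for an admissible extension to exist. Our bounds involve two invariants of the metric alone. The first is a min-max width, defined by discrete sweepouts in the manner of Almgren and Pitts \cite{Pitts}.

\begin{defn}[\bf Width]
A $\delta$-chain is a sequence $\Om=E_0,E_1,\dots,E_N$ of subsets of $\Om$ with bounded complements, together with a closed embedded minimal surface $\Sigma\subset\Om$, possibly empty. We require that $\operatorname{vol}(E_j\triangle E_{j+1})<\delta$, and that $E_N$ is a union of components of $\Om\setminus\Sigma$ which do not meet $\mathbf b$. The cost of the chain is the largest of $|\Sigma|$ and the perimeters of the $E_j$ relative to $\operatorname{int}\Om$. The width $\W_{\mathbf b}(\Om)$ is the limit, as $\delta\to0$, of the infimum of the costs of $\delta$-chains.
\end{defn}

\begin{defn}[\bf Spherical Enclosing Area]
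An enlargement of $(\Om,g)$ is a Riemannian manifold $\hat\Om$ containing $\Om$ isometrically in its interior, such that $\hat\Om\setminus\operatorname{int}\Om$ is compact and connected, $\partial\hat\Om$ is a strictly mean convex $2$-sphere, and every closed minimal surface of $\hat\Om$ lies in $\Om$. We let $\Sp(\Om)$ be the infimum of $|\partial\hat\Om|$ over all enlargements.
\end{defn}

No curvature condition is imposed on an enlargement.

\begin{remark}\label{outer}
We allow minimal surfaces to be immersed. By \cite[Lemma 4.1]{HI}, the designated end lies in an exterior region whose interior meets no closed minimal surface. Its boundary, the \emph{outermost minimal surface}, has embedded image and minimizes area from the outside. If $M\setminus\Om$ is connected, \eqref{NM} therefore holds exactly when the outermost minimal surface lies in $\Om$. In particular, our results are unchanged if \eqref{NM} refers to embedded surfaces only.
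\end{remark}

\subsection{Positivity and Evaluation}

\begin{thm}[\bf Positivity With Sharp Constant]\label{low}
If $\theta_+\le0$ on $\mathbf b$, then
\[
m_{\mathbf b}(\Om)\ge\sqrt{\frac{\W_{\mathbf b}(\Om)}{16\pi}}>0 .
\]
\end{thm}

\begin{thm}[\bf Existence and Upper Bound]\label{up}
A black hole domain has an admissible extension if and only if $\Sp(\Om)<\infty$, and
\[
m(\Om)\le\sqrt{\frac{\Sp(\Om)}{16\pi}} .
\]
If $\partial\Om$ is a sphere then $\Sp(\Om)<|\partial\Om|$. In this case an admissible extension always exists, and $m(\Om)$ is strictly smaller than the irreducible mass of $\partial\Om$.
\end{thm}

\begin{thm}[\bf Independence of the Extrinsic Curvature]\label{indep}
Black hole domains $\Om$ and $\Om'$ with isometric metrics have the same mass. It suffices that there be an isometry $V\to V'$ taking $\partial\Om$ to $\partial\Om'$, where $V\subset\Om$ is a compact region bounded by $\partial\Om$ and a closed minimal surface in $\operatorname{int}\Om$, and likewise for $V'$.
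\end{thm}

\begin{thm}[\bf Exact Values]\label{exact}
Let $0<a\le b$, and let $\Om$ be a black hole domain isometric to a convex body in $\R^3$ with
\[
\Big\{\frac{x^2}{a^2}+\frac{y^2+z^2}{b^2}\le1\Big\}\subset\Om\subset\Big\{\frac{x^2}{a^2}+\frac{y^2}{b^2}\le1\Big\}.
\]
Then $\W(\Om)=\Sp(\Om)=\pi ab$ and $m(\Om)=\frac14\sqrt{ab}$.
\end{thm}

This covers all ellipsoids, and shows that the bounds of Theorems \ref{low} and \ref{up} are both attained. For example, a flat ball of radius $R$ with $k=-g/R$ is a slice of a collapsing Friedmann universe bounded by a MOTS. Its mass is $R/4$, while the irreducible mass of its boundary is $R/2$. We do not know whether the upper bound is an equality for every black hole domain.

\begin{remark}
Reversing the sign of $k$ gives the same results for past trapped boundaries. If $\mathbf b$ contains both future and past apparent horizons, one may use \cite{ABKK} as in \cite[Section 2.1]{AKMS}. Our proof then gives Theorem \ref{low} with $16\pi$ replaced by the constant of \cite{ABKK}.
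\end{remark}

\subsection{Monotonicity}

Theorems 3 and 4 of \cite{AKMS} concern a foliation $\{\Om_t\}_{t\in[-\varepsilon,0]}$ of part of the past domain of dependence $D^-(\Om_0)$. There $\Om_0$ is vacuum, has strictly mean convex boundary and admits an admissible extension, and the boundaries $\partial\Om_t$ form a spacelike hypersurface. In their Theorem 3, $\Om_0$ is compact, $\partial\Om_0$ is a strictly stable MOTS, and the hypersurface is a MOTT. In their Theorem 4, the slices have AF ends. Both assert that $m(\Om_t)$ is nondecreasing for $t$ near $0$.

\begin{thm}[\bf Failure of Temporal Monotonicity]\label{fail}\
\begin{enumerate}
\item[(i)] There is a foliation in the Schwarzschild spacetime which satisfies the hypotheses of \cite[Theorem 4]{AKMS}, and for which $m(\Om_t)=(1-t)\,m(\Om_0)>0$.
\item[(ii)] There is a vacuum foliation which satisfies the hypotheses of \cite[Theorem 3]{AKMS}, and for which $m(\Om_t)\ge m(\Om_0)+c|t|$ for some $c>0$ and all small $t<0$.
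\end{enumerate}
\end{thm}

\begin{remark}
The gap in \cite[Section 3.2]{AKMS} lies in steps 4 and 5. The bumpy metrics are chosen separately for each $t$, whereas the open-closed argument needs them to depend continuously on $t$. In a continuous one-parameter family, degenerate minimal surfaces cannot in general be avoided. The positivity theorems of \cite{AKMS} are not affected.
\end{remark}

Monotonicity fails in (ii) because the mass depends on how the interior is sliced. It can be recovered either by restricting the slices or by removing this dependence.

\begin{thm}[\bf Monotonicity for Nested Metrics]\label{nested}
Let $\Om_1,\Om_2$ be black hole domains. Suppose that $\Om_1$ is isometric to a domain in $\operatorname{int}\Om_2$ containing all closed minimal surfaces of $\Om_2$, and that each component of its complement is bounded and meets $\partial\Om_2$. Then $m(\Om_1)\le m(\Om_2)$, whatever the two extrinsic curvatures are.
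\end{thm}

For a black hole domain $\Om$ in a spacetime satisfying the DEC, let $\overline m(\Om)$ be the supremum of $m(\Om')$ over the spacelike hypersurfaces $\Om'$ obtained by deforming $\Om$ in a compact subset of its interior.

\begin{thm}[\bf Monotonicity Along a MOTT]\label{envelope}
In a spacetime satisfying the DEC, let $\{\Om_t\}_{t\in I}$ be a future directed foliation by black hole domains whose boundaries are strictly stable MOTS spheres forming a MOTT. Then
\[
\overline m(\Om_t)=\sqrt{\frac{|\partial\Om_t|}{16\pi}},
\]
and the supremum is not attained. Moreover, $\overline m(\Om_t)$ is nondecreasing on all of $I$, and strictly increasing where the tube is spacelike.
\end{thm}

\section{Proof of Positivity}

We prove Theorem \ref{low}, beginning with $\W_{\mathbf b}>0$. Closed minimal surfaces of $\Om$ lie in a fixed compact set, since large coordinate spheres are mean convex. By the monotonicity formula their areas have a positive lower bound. This handles chains with $\Sigma\neq\emptyset$. If $\Sigma=\emptyset$, then $E_N=\emptyset$ and $\Om$ is compact. For small $\delta$ some $E_j$ then has between one third and two thirds of the volume of $\Om$, and the relative isoperimetric inequality bounds its perimeter from below.

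Now let $M$ be a $\mathbf b$-admissible extension, and let $X$ be the closure of the component of $M\setminus\Om$ containing the designated end. By the Penrose inequality it suffices to show that
\begin{equation}\label{cut}
|\partial D|\ge\W_{\mathbf b}(\Om)
\end{equation}
for each domain $D\subset X$ competing for $A_{\min}$. The principle is that, without minimal surfaces, a boundary can be swept inwards with no increase in area; compare \cite{White}, where mean curvature flow is used for a related purpose.

Truncate all ends of $M$ at coordinate spheres beyond $\partial D$ and $\partial\Om$, within the regions foliated by strictly mean convex spheres. Let $\mathcal F$ be the family of sets $F\subset M$ with $\Per(F)\le|\partial D|$ which miss the tail of the designated end and contain the tails of the others. It is compact for the distance $\operatorname{vol}(F\triangle F')$, and it contains $F_0=M\setminus D$. Fix $\delta>0$. Let $\mathcal R\subset\mathcal F$ consist of the sets that can be reached from $F_0$ by finitely many steps in $\mathcal F$, each of length less than $\delta$. Then $\mathcal R$ is closed, so the perimeter attains its minimum over $\mathcal R$ at some $F$.

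A set with the same tails, of smaller perimeter and within distance $\delta$ of $F$, would belong to $\mathcal R$. Thus $F$ is a local minimizer. Its boundary stays away from the truncating spheres, since otherwise cutting along a slightly smaller mean convex sphere would reduce the perimeter. By regularity theory, $\Sigma=\partial F$ is a smooth closed embedded minimal surface, or is empty. By \eqref{NM} we have $\Sigma\subset\Om$. The connected set $X\setminus\Sigma$ therefore misses $F$, and so does $\mathbf b\setminus\Sigma$. Intersecting the steps from $F_0$ to $F$ with $\Om$ yields a $\delta$-chain of cost at most $|\partial D|$. Letting $\delta\to0$ proves \eqref{cut}. \qed

\section{Evaluation Proofs}

\subsection{The basic idea}

Between two trapped surfaces, the DEC places no restriction on the metric. To see this, use Fermi coordinates $g=ds^2+\gamma_s$ along a closed surface, and write
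\[
k=a\,ds^2+ds\otimes\omega+\omega\otimes ds+\tfrac12P\gamma_s+\sigma,
\]
where $\omega$ and $\sigma$ are tangential and $\sigma$ is trace-free. Let $\mathrm{II}$ be the second fundamental form of the leaves, and let $d$ and $\dv$ act on the leaves. Then
\begin{equation}\label{con}
\begin{aligned}
8\pi\mu&=\tfrac12R+aP+\tfrac14P^2-\tfrac12|\sigma|^2-|\omega|^2,\\
8\pi J(\partial_s)&=-\partial_sP+H(a-\tfrac12P)+\dv\omega-\langle\mathrm{II},\sigma\rangle,\\
8\pi J^{\top}&=\partial_s\omega+H\omega+\dv\sigma-d(a+\tfrac12P).
\end{aligned}
\end{equation}
Hence the tensor $\tilde k=k-\alpha(s)\,ds^2-\frac12\beta(s,x)\gamma_s$ satisfies
\begin{equation}\label{var}
\begin{aligned}
8\pi(\tilde\mu-\mu)&=-\alpha P+\alpha\beta+\tfrac14\beta^2-(a+\tfrac12P)\beta,\\
8\pi(\tilde J-J)&=(\partial_s\beta-H\alpha+\tfrac12H\beta)\,ds+\tfrac12d\beta .
\end{aligned}
\end{equation}

\begin{lemma}\label{glue}
Suppose that $(g,k_0)$ and $(g,k_1)$ satisfy the DEC near a closed two-sided surface $S$ which is strictly trapped for both. Then in any sufficiently thin collar of $S$ there is a tensor $k$ such that $(g,k)$ satisfies the DEC, with $k=k_0$ near one side of the collar and $k=k_1$ near the other.
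\end{lemma}

\begin{proof}
Take a closed collar whose leaves are strictly trapped for both tensors. They are then also strictly trapped for $\bar k=(1-\chi)k_0+\chi k_1$, where $\chi(s)$ passes from $0$ to $1$ on a compact subinterval of the interior. By \eqref{var} with $\beta=0$, subtracting $\alpha\,ds^2$ with $\alpha\ge0$ raises $8\pi(\mu-|J|)$ by at least $\alpha(-\bar P-|H|)\ge0$. Choose $\alpha$ supported in the interior and large on that subinterval.
\end{proof}

\begin{prop}\label{fill}
Let $(\Om,g,k)$ be a black hole domain, with $(\Om,g)$ contained isometrically in a Riemannian manifold $(M,g)$. Let $S\subset M\setminus\Om$ be a closed surface which together with $\partial\Om$ bounds a compact region. Suppose that $(g,k_1)$ satisfies the DEC near $S$ and outside it, with $S$ strictly trapped. Then $k$ extends smoothly to $M$ so that the DEC holds everywhere and $k=k_1$ outside $S$.
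\end{prop}

\begin{proof}
We first produce a strictly trapped surface near $\partial\Om=\{s=0\}$. Take the slightly larger DEC data extending $\Om$, and transfer their extrinsic curvature to $M$ by Fermi coordinates. The two metrics agree to infinite order at $s=0$. Hence $8\pi(\mu-|J|)\ge-e(s)$ for small $s\ge0$, where $e\ge0$ is nondecreasing and $e(s)=O(s^j)$ for all $j$.

Let $\alpha\ge0$ be smooth and nondecreasing, and put $\beta=H(0,x)\int_0^s\alpha$. Then $0\le\beta\le Cs\alpha$, $|d\beta|\le Cs\alpha$ and $|\partial_s\beta-H\alpha|\le Cs\alpha$. Since $P\le-H<0$ at $s=0$, it follows from \eqref{var} that
\[
8\pi(\tilde\mu-|\tilde J|)\ge-e(s)+\alpha(-P-Cs)\ge-e(s)+c\,\alpha\qquad\text{for }0\le s\le2s_0,
\]
where $c,s_0>0$ do not depend on $\alpha$. We may take $s_0$ so small that this collar misses $S$. Averaging $e(\tau s)+\exp(-1/\tau s)$ against a bump function in $\tau\in[1,2]$ gives a smooth nondecreasing majorant of $e$, which is positive for $s>0$ and vanishes to infinite order at $0$. Let $\alpha$ be a large multiple of it. Then $\tilde k$ is a smooth extension of $k$ satisfying the DEC. As $\tilde P=P-\beta$, the surface $S_0=\{s=s_0\}$ is strictly trapped.

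For a constant $\Lambda$, the data $(g,-\Lambda g)$ have $J=0$, $8\pi\mu=\frac12R+3\Lambda^2$, and $P=-2\Lambda$ on every surface. If $\Lambda$ is large, they satisfy the DEC near the compact region between $S_0$ and $S$, and both surfaces are strictly trapped. Apply Lemma \ref{glue} at $S_0$ and on the inner side of $S$.
\end{proof}

\subsection{Proof of Theorem \ref{up}}

Cutting an admissible extension along a large coordinate sphere gives an enlargement. Conversely, let $\hat\Om$ be an enlargement and $\eta>0$. By Lemma \ref{collar} (Appendix A) we may alter the metric in a collar of $\partial\hat\Om$, keeping it foliated by strictly mean convex spheres, so that it ends in a Euclidean annulus of outer radius $r_1$ with $4\pi r_1^2<|\partial\hat\Om|+\eta$.

Choose $m_1>r_1/2$. Let $b(r)=\chi(r)\sqrt{2m_1/r}$, where $\chi$ is a cutoff equal to $1$ for $r\le3m_1$ and to $0$ for $r\ge4m_1$, and set
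\[
g=\frac{dr^2}{f}+r^2g_{S^2},\qquad k_1=-\frac{b'}{f}\,dr^2-b\,r\,g_{S^2},\qquad f=1-\frac{2m_1}{r}+b^2>0 .
\]
By \eqref{con} these data are vacuum. They are flat for $r\le3m_1$, and equal to the static Schwarzschild slice of mass $m_1$ for $r\ge4m_1$. The spheres with $r<2m_1$ are strictly trapped. Attach the part $r\ge r_1$ to $\hat\Om$, obtaining $(M,g)$.

The altered collar and the new end are foliated by strictly mean convex spheres, so no closed minimal surface enters them. Hence \eqref{NM} holds. Proposition \ref{fill} with $S=\{r=r_1\}$ now turns $M$ into an admissible extension of mass $m_1$. Let $m_1\to r_1/2$ and $\eta\to0$ to obtain the upper bound.

Finally, suppose that $\partial\Om$ is a sphere. Extend $g$ across it, and tilt the level sets of the signed distance slightly. This gives a collar $N^2dt^2+\gamma_t$, $t_0\le t\le t_1$, with strictly mean convex leaves, in which $\partial\Om$ is the graph of a nonconstant function $\tau$ with $t_0<\tau<t_1$. Let $\af_t$ be the area form of $\gamma_t$. Then $\partial_t\af_t>0$, and
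\[
|\partial\Om|=\int_{S^2}\sqrt{1+N^2|d\tau|^2}\;\af_{\tau(x)}>\int_{S^2}\af_{\tau(x)} .
\]
Let $0<\chi\le1$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi\le\eta$ on $[\eta,\infty)$. Rescale $\gamma_t$ conformally so that its area form becomes $\af_{t_0}+\int_{t_0}^t\chi(t'-\tau)\,\partial_{t'}\af_{t'}\,dt'$. This does not change $\Om$ and keeps the leaves strictly mean convex, so it yields an enlargement. The last leaf has area $\int\af_{\tau(x)}+O(\eta)$, and therefore $\Sp(\Om)<|\partial\Om|$. \qed

\subsection{Proof of Theorem \ref{indep}}

By symmetry it suffices to prove $m(\Om)\le m(\Om')$. Let $(M',g,k')$ be an admissible extension of $\Om'$, and put $X=M'\setminus\operatorname{int}\Om'$. The Riemannian manifold $M=\Om\cup X$ satisfies \eqref{NM}. This is clear if $\Om$ and $\Om'$ are isometric. In the more general case, the outermost minimal surface of $M$ lies in $V\cup X$, so it is also a closed minimal surface of $M'$. It therefore lies in $V$, and Remark \ref{outer} applies.

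We create a strictly trapped surface in $X$ by a conformal change of a standard kind (compare \cite{LLU,OAI}). We may assume $q<1$. Solve
\[
-\Delta w=|k'|^2\ \text{ on }X,\qquad w=\lambda\ \text{ on }\partial X,\qquad w=O_2(r^{-q}).
\]
Then $w\geq0$. Increasing the constant $\lambda$ adds a multiple of the capacity potential, so by the Hopf lemma $\partial_\nu w<0$ on $\partial X$ for large $\lambda$. Fix such a $\lambda$, and set
\[
u=1+\epsilon(e^{-\lambda}-e^{-w}),\qquad g_\epsilon=u^4g,\qquad k_\epsilon=u^2k'.
\]
We have $-\Delta u=\epsilon e^{-w}(|k'|^2+|\nabla w|^2)\ge|k'||\nabla u|$. The conformal transformation laws give
\[
8\pi u^4(\mu_\epsilon-|J_\epsilon|)\ge8\pi(\mu-|J|)+4u^{-1}\big(-\Delta u-|k'||\nabla u|\big)\ge0 .
\]
After a constant rescaling of the coordinates the new data are AF, since $\Delta u$ and $|k'||\nabla u|$ are $O(r^{-2q-2})$ and $\Tr_{g_\epsilon}k_\epsilon=u^{-2}\Tr_gk'$. Their ADM energy-momentum differs from the original one by $O(\epsilon)$.

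Let $s$ be the $g$-distance to $\partial X$. On its level sets near $\partial X$,
\[
u^2\theta_{+,\epsilon}=\theta_++4u^{-1}\partial_su\le Cs-c\,\epsilon .
\]
With $s_\epsilon=c\epsilon/4C$, the surface $S=\{s=2s_\epsilon\}$ thus has $\theta_{+,\epsilon}<0<H_\epsilon$ for small $\epsilon$, and so is strictly trapped. Define $\tilde g_\epsilon=g$ on $\Om$ and
\[
\tilde g_\epsilon=\big(1+\chi(s/s_\epsilon)(u-1)\big)^4g\quad\text{on }X,
\]
where $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. Since $u=1$ on $\partial X$, these metrics converge to $g$ in $C^1$ and are bounded in $C^2$.

We claim that $\tilde g_\epsilon$ satisfies \eqref{NM} for small $\epsilon$, by a compactness argument like that of \cite[Proposition 1]{AKMS}. If not, then along a sequence $\epsilon\to0$ some component of the outermost minimal surface meets $M\setminus\Om$. These components are stable. Comparison with fixed large spheres confines them to a compact set and bounds their areas. The curvature estimate for stable surfaces in \cite{RST} needs only a bound on the ambient sectional curvature, so their second fundamental forms are bounded. A subsequence converges in $C^1$ to a closed $g$-minimal surface which meets $X$. By \eqref{NM} it lies in $\Om$, and so it touches $\partial\Om$ from inside. This contradicts $H>0$.

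Proposition \ref{fill}, applied to $(M,\tilde g_\epsilon)$ with $k_1=k_\epsilon$, now gives admissible extensions of $\Om$ whose masses converge to that of $M'$. \qed

\subsection{Proof of Theorem \ref{exact}}

The horizontal sections of the cylinder are minimal discs of area $\pi ab$. Lemma \ref{cyl} (Appendix A) therefore gives $\Sp(\Om)\le\pi ab$.

A subset of the unit ball with half of its volume has relative perimeter at least $\pi$ \cite{BS}. By compactness, the bound is $\pi-o(1)$ for sets whose volume fraction tends to $\frac12$. The linear map from the inscribed ellipsoid to the unit ball multiplies areas by at most $1/ab$. As $\Om$ has no closed minimal surfaces, every $\delta$-chain ends with the empty set, and so contains a set which bisects the ellipsoid up to an error $\delta$. Hence $\W(\Om)\ge\pi ab$. Theorems \ref{low} and \ref{up} complete the proof. \qed

\section{Monotonicity Proofs}

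\subsection{Proof of Theorem \ref{fail}(i)}

The black hole region of the Schwarzschild spacetime of mass $\frac12$ has metric
\[
-f^{-1}dr^2+f\,d\tau^2+r^2g_{S^2},\qquad f=r^{-1}-1>0,
\]
with $r$ decreasing to the future. Let $\varrho(y)=\frac14+y^2$. For $\lambda\ge1$ close to $1$ and $|y|\le\frac14$, define a hypersurface by
\[
r=\lambda\varrho(y),\qquad \partial_y\tau=\frac{\lambda\sqrt{f+\varrho'^2}}{f},\qquad\tau\big(\lambda,\tfrac14\big)=1-\lambda .
\]
Its induced metric is $\lambda^2(dy^2+\varrho^2g_{S^2})$. The sphere $y=0$ is minimal. The sphere $y=\frac14$, which will be the boundary, is strictly mean convex and strictly trapped.

As $\lambda$ increases, $f(\lambda\varrho)$ decreases and so $\partial_y\tau$ increases. Hence $\partial_\lambda\tau<0$. At fixed $\tau$ the radius changes at the rate $\varrho-\lambda\varrho'\,\partial_\lambda\tau/\partial_y\tau$. This is positive for $y\ge0$, and thus for $y\ge-y_0$ with some $y_0>0$. These pieces therefore form a foliation, which is future directed in $t=1-\lambda$. At $\lambda=1$ the boundary moves with velocity $(\partial_\lambda r,\partial_\lambda\tau)=(\frac5{16},-1)$, and $f=\frac{11}5>\frac5{16}$ there. So it moves in a spacelike direction, inside the past directed ingoing null ray.

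Continue the piece with $\lambda=1$ beyond $y=-y_0$ as a spherically symmetric spacelike hypersurface which crosses the horizon on that side and ends as a static slice. Call the result $\Om_0$. Choose a spherically symmetric future timelike vector field, equal to the static Killing field far out. In its flow coordinates the pieces above are graphs of functions $\phi_t$, with $\phi_0=0$ and $\partial_t\phi_t>0$. Interpolate between $\phi_t$ and the constant function $t$ over $-y_0<y<0$. For small $t\le0$ we obtain a foliation $\Om_t$ by spacelike slices with one AF end, lying in $D^-(\Om_0)$ and with spacelike boundary tube.

Each $\Om_t$ is a black hole domain, and has an admissible extension by Theorem \ref{up}. The part $0\le y\le\frac14$ of $\Om_t$ is isometric to the same part of $(\Om_0,\lambda^2g_0,\lambda k_0)$, whose mass is $\lambda\,m(\Om_0)$ by scaling. Theorem \ref{indep} gives $m(\Om_t)=(1-t)\,m(\Om_0)$. Finally, $m(\Om_0)>0$ by \cite[Theorem 2]{AKMS}. \qed

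\subsection{Proof of Theorem \ref{fail}(ii)}

We construct vacuum data for which the upper bound is explicit, and then evolve them so that the width grows towards the past.

\begin{enumerate}
\item \emph{The data.} Lemma \ref{vac} (Appendix B) provides vacuum data with the Euclidean metric $g_E$ on $\{0<|x|<2\}$. For $|x|\le\frac12$ they agree with the flat slice of the Schwarzschild spacetime of mass $\frac12$. They contain a strictly stable MOTS with $\chi_+\not\equiv0$, which bounds a strictly convex body of revolution $K$, and
\[
B_\rho(z_0e_3)\subset K\subset\{x_1^2+x_2^2\le\rho^2\},\qquad z_0>0 .
\]
The trace of $k$ on every plane is negative. We take $K$ so close to the unit ball, and $(\rho,z_0)$ so close to $(1,0)$, that the shell $U=\{\frac1{10}<|x|<\frac{19}{20}\}$ has closure inside $B_\rho(z_0e_3)$ and fills more than $\frac34$ of it. We also arrange that $K\setminus B_{1/10}$ is foliated by strictly mean convex spheres, from $\partial B_{1/10}$ to $\partial K$.

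To remove the singular point, let $\epsilon<\frac1{20}$. Choose a smooth positive even convex function $r(s)$ with $r=|s|$ for $|s|\ge\epsilon$, and put
\[
g=ds^2+r^2g_{S^2},\quad k=-\frac{r''-\frac12r^{-2}}{b}\,ds^2-b\,r\,g_{S^2},\quad b=\sqrt{r'^2-1+r^{-1}}
\]
for $|s|<\frac12$. These data are vacuum by \eqref{con}, and agree with the flat slice where $s\ge\epsilon$. Their quotient by the map $(s,y)\mapsto(-s,-y)$ is smooth and orientable, and we use it to replace $B_\epsilon$. Then $K$ becomes a compact vacuum black hole domain $\Om_0$. We identify the set $s>0$ with a punctured ball by $|x|=s$. Since $r(s)\ge s$, we have $g\ge g_E$ there.

We now fix $\epsilon$ so small that Lemma \ref{neck} (Appendix A) applies. By Theorem \ref{up}, $\Om_0$ has an admissible extension and
\begin{equation}\label{t0}
m(\Om_0)\le\rho/4 .
\end{equation}

\item \emph{The foliation.} Let $\phi\ge0$ be smooth, supported in $\operatorname{int}K\setminus\overline{B_\epsilon}$, and equal to $1$ on $U$. For $0<\eta<1$ put $N=\eta+\phi$. In the vacuum development of the data, consider the slices $\exp(tNn)$. Their metrics are $g_t=g+2tNk+O(t^2)$. The strictly stable MOTS $\partial\Om_0$ lies in a MOTT adapted to these slices, which bounds domains $\Om_t$.

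By \eqref{tube} the velocity of the tube at $t=0$ is $\eta(n+\zeta_1\nu)$, where $L(\zeta_1-1)=|\chi_+|^2$. Thus $\zeta_1$ is independent of $\eta$, and $\zeta_1>1$ by the maximum principle. So for small $t<0$ the tube is spacelike and $\Om_t\subset D^-(\Om_0)$. All hypotheses of \cite[Theorem 3]{AKMS} hold.

\item \emph{The width.} In what follows, $c,C>0$ are independent of $\eta$ and $t$, and $t<0$ is small depending on $\eta$. In the coordinates above, $\Om_t$ contains the punctured ball $B^t$ with center $z_0e_3$ and radius $\rho-C\eta|t|$. On any plane $\Pi$, the ratio of the area elements of $g_t$ and $g$ is
\[
1+tN\Tr_\Pi k+O(t^2)\ge1-C\eta|t|+c|t|\,\mathbf 1_U .
\]
Since $g\ge g_E$, and a point does not affect perimeter, every $E\subset\Om_t$ satisfies
\begin{equation}\label{per}
\Per_{g_t}(E)\ge(1-C\eta|t|)\Per_{g_E}(E;B^t)+c|t|\Per_{g_E}(E;U).
\end{equation}
The mean convex foliation of step 1 persists for small $t$. Hence all closed minimal surfaces of $\Om_t$, and the last set of any chain, lie in $\{|x|\le\frac1{10}\}$. Every $\delta$-chain therefore contains a set $E$ which bisects the Euclidean volume of $B^t$ up to $O(\delta)$.

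For this set, \cite{BS} gives $\Per_{g_E}(E;B^t)\ge\pi(\rho-C\eta|t|)^2-o(1)$ as $\delta\to0$. Moreover, $E\cap U$ and $U\setminus E$ each fill at least a fifth of $B^t$. The relative isoperimetric inequality in $U$ then gives $\Per_{g_E}(E;U)\ge c$. By \eqref{per},
\[
\W(\Om_t)\ge\pi\rho^2+(c-C\eta)|t| .
\]
\end{enumerate}
Fix $\eta<c/2C$. Theorem \ref{low} gives $m(\Om_t)\ge\rho/4+c'|t|$ with $c'>0$, and \eqref{t0} completes the proof. \qed

\subsection{Proofs of Theorems \ref{nested} and \ref{envelope}}

\begin{proof}[Proof of Theorem \ref{nested}]
By Proposition \ref{fill} with $S=\partial\Om_2$, the extrinsic curvature of $\Om_1$ extends over $\Om_2$ with the DEC, and continues as $-\Lambda g$ slightly beyond $\partial\Om_2$, for large $\Lambda$. The result is a black hole domain, whose mass is $m(\Om_2)$ by Theorem \ref{indep}. Each of its admissible extensions is admissible for $\Om_1$.
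\end{proof}

\begin{proof}[Proof of Theorem \ref{envelope}]
Write $\Om=\Om_t$ and $\Sigma=\partial\Om$. Theorem \ref{up} gives $m(\Om')<\sqrt{|\Sigma|/16\pi}$ for every competitor $\Om'$. For the reverse bound, push $\Sigma$ inwards along the principal eigenfunction of $L$. This yields surfaces $S\subset\operatorname{int}\Om$, converging smoothly to $\Sigma$, on which $\theta_+<0<H$. Fix one of them, and choose $v\in(0,1)$ with $H+vP<0$ on $S$.

Let $s$ be the signed distance from $S$ in $\Om$, and $\tau$ the Gaussian time from $\Om$. Take a compactly supported function $f$ with $f(0)=0$, $f'(0)=v$ and $|f'|<1$. For small $\epsilon$, the graph $\Om'=\{\tau=\epsilon f(s/\epsilon)\}$ is a competitor, with metric
\[
\big(1-f'(s/\epsilon)^2\big)ds^2+\gamma_s+O(\epsilon)
\]
between $S$ and $\Sigma$. It contains $S$, whose mean curvature in $\Om'$ is $(H+vP)/\sqrt{1-v^2}<0$.

In an admissible extension of $\Om'$, minimize area among surfaces enclosing $S$. Both $S$ and large spheres are barriers, so the minimizer is a closed minimal surface outside $S$. By \eqref{NM} it lies between $S$ and $\Sigma$, and it separates them. The projection $(s,x)\mapsto x$ maps it onto $S$, with Lipschitz constant tending to $1$ as first $\epsilon\to0$ and then $S\to\Sigma$. Hence $A_{\min}\ge(1-o(1))|\Sigma|$ for the exterior of $\Om'$, uniformly in the extension. The Penrose inequality now gives the formula for $\overline m$.

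What remains is the area law for such tubes \cite{AK}. By \eqref{tube}, the DEC and strict stability, we have $\zeta\ge N$, with strict inequality where the tube is spacelike. Since $P=-H$ on a MOTS,
\[
\frac{d}{dt}|\partial\Om_t|=\int_{\partial\Om_t}(\zeta H+NP)=\int_{\partial\Om_t}(\zeta-N)H\ge0,
\]
and the inequality is strict in the spacelike case.
\end{proof}

\appendix
\section{Appendix: Mean Convex Enlargements}

A metric on $S^2\times[a,b]$ may be written as $N^2dt^2+\gamma_t(dx-Y\,dt,dx-Y\,dt)$. If $\af_t$ is the area form of $\gamma_t$, the mean curvature of the slices is given by
\begin{equation}\label{H}
NH\,\af_t=\partial_t\af_t+d(\iota_Y\af_t).
\end{equation}
Following the normal flow, one can always arrange that $Y=0$.

\begin{lemma}\label{collar}
Suppose that the slices of $S^2\times[0,1]$ have $H\ge0$, and let $\eta>0$. The metric can be altered on $\{t>\frac13\}$ so that $H>0$ there, the part $t\ge\frac23$ is a Euclidean annulus sliced by concentric spheres, and the area of the last slice grows by less than $\eta$. Likewise, it can instead be altered on $\{t<\frac23\}$ so that $H>0$ there and the part $t\le\frac13$ is such an annulus.
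\end{lemma}

\begin{proof}
Take $Y=0$, so that $\partial_t\af_t\ge0$. By Moser's theorem \cite{Moser} there is a round metric $\gamma_*$, of radius $r_*$ say, with area form $\af_1$. Choose $\lambda(t)>1$ close to $1$ with $\lambda'>0$. Let $\chi(t)$ be nondecreasing, vanish exactly for $t\le\frac13$, and equal $1$ for $t\ge\frac23$. Then
\[
\tilde\af_t=(1-\chi)\af_t+\chi\lambda^2\af_1
\]
is strictly increasing where $\chi>0$, because $\lambda^2\af_1>\af_t$. Let $\tilde\gamma_t$ be the metric conformal to $(1-\chi)\gamma_t+\chi\lambda^2\gamma_*$ with area form $\tilde\af_t$, and let $\tilde N=(1-\chi)N+\chi r_*\lambda'$. This proves the first claim. For the second, use $\af_0$ and an increasing function $0<\lambda<1$, and reverse the cutoff.
\end{proof}

\begin{lemma}\label{cyl}
Let $D$ be a closed disc, and let $D\times[a,b]$ carry a metric whose slices $D_t$ are minimal. Let $A(t)>|D_t|$ be smooth with $A'>0$, and let $\eta>0$ and $a<a'<b'<b$. Then $Z=D\times[a',b']$ embeds isometrically in the interior of a Riemannian ball $\hat B$ with $|\partial\hat B|<A(b)+\eta$, with the following properties.
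\begin{enumerate}
\item The function $t$ extends to $\hat B$. Its level sets are spheres, apart from one central point, and $\partial\hat B$ is one of them. They have $H=0$ on $Z$ and $H>0$ elsewhere. In particular, $\hat B$ contains no closed minimal surface.
\item If $a'<c<c'<b'$, then the part $\{t\le c\}$ may be kept fixed when $\eta$ is changed, or when $A$ is changed on $\{t>c'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $D$ as a subset of $S^2$, and extend $N,\gamma_t,Y$ smoothly. Since $A(t)>|D_t|$, we may rescale $\gamma_t$ conformally off $D$ so that $\int\af_t=A(t)$. The right side $\varpi_t$ of \eqref{H} then vanishes on $D$ and has integral $A'(t)$. Fix a $2$-form $\varpi\ge0$ on $S^2$ of integral $1$ which vanishes exactly on $D$.

By Hodge theory, solve $d\xi_t=A'(t)\varpi-\varpi_t$, smoothly in $t$. On $D$ the form $\xi_t$ is closed, and hence exact. Subtracting the differential of a primitive, extended to $S^2$ by a fixed linear operator, we arrange that $\xi_t=0$ on $D$. Now add to $Y$ the field $Y'$ with $\iota_{Y'}\af_t=\xi_t$. The metric on $D\times[a,b]$ is unchanged, and \eqref{H} becomes $NH\,\af_t=A'(t)\varpi$.

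Apply Lemma \ref{collar} above $b'$ and below $a'$, and close the lower end with a Euclidean ball. At the maximum of $t$ on a closed minimal surface, the strong maximum principle would force the surface to contain a whole level set. This is impossible, since no level set is minimal. For (2), note that the conformal factors for two choices of $A$ can be interpolated over $[c,c']$, and that $\xi_t$ is determined slice by slice.
\end{proof}

\begin{lemma}\label{neck}
Let $K\subset\R^3$ be a smooth strictly convex body of revolution about the $z$-axis, with $0\in\operatorname{int}K$. Suppose that its largest horizontal section has radius $\rho$ and lies at height $z_0>0$. Let $\Om$ arise from $K$ by replacing $B_\epsilon(0)$ with a smoothly attached compact Riemannian manifold. If $\epsilon$ is small enough, depending only on $K$, then $\Sp(\Om)\le\pi\rho^2$.
\end{lemma}

\begin{proof}
Enclose $K$ in a solid of revolution whose horizontal sections are discs of radius at most $\rho$, and of radius at most some $\rho'<\rho$ for $z\le\frac34z_0$. Apply Lemma \ref{cyl} with $t=z$, so that $K\subset Z$. We may choose $A$ with final value less than $\pi\rho^2+\eta$, and independent of $\eta$ for $z\le\frac58z_0$. We obtain balls $\hat B$ with $|\partial\hat B|<\pi\rho^2+2\eta$, whose part $Q=\{z\le z_0/2\}$ does not depend on $\eta$. It remains to show that, once $B_\epsilon$ has been replaced, all closed minimal surfaces lie in $\Om$.

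Let $G$ be a smooth function on $Q\setminus\{0\}$ which equals $\log|x|+|x|^2$ on $Z\cap Q$ and vanishes near the central point of the foliation. On $Z\cap Q$ we have $\nabla^2z=0$, and $\Tr_\Pi\nabla^2G\ge4$ for every plane $\Pi$. We claim that for some fixed small $\tau>0$, the function $u=z+\tau G$ has no local maximum on any minimal surface in $Q\setminus\{0\}$. At such a maximum the tangent plane satisfies $du|_\Pi=0$ and $\Tr_\Pi\nabla^2u\le0$. This cannot happen on $Z$, nor near the central point. Elsewhere $\Pi$ is within $O(\tau)$ of $\ker dz$, and so
\[
\Tr_\Pi\nabla^2u\ge|\nabla z|\,H-C\tau|\nabla^2z|+\tau\Tr_\Pi\nabla^2G,
\]
where $H$ refers to the level sets of $z$. On a fixed small neighborhood of $Z$ we have $C|\nabla^2z|<1$ and $\Tr_\Pi\nabla^2G>3$, so the right side is positive. Outside that neighborhood $H$ has a positive lower bound, so the right side is positive for small $\tau$. This proves the claim.

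Let $\epsilon<z_0/2$, and let $\Sigma$ be the part of a closed minimal surface lying outside the replaced region. The maximum principle gives $z\le\epsilon$ on $\Sigma$, and so $\Sigma\subset Q$. By the claim, the maximum of $u$ over $\overline\Sigma$ is attained on $|x|=\epsilon$. Hence $u\le\epsilon+\tau(\log\epsilon+\epsilon^2)$ on $\Sigma$. For small $\epsilon$ this is less than the infimum of $u$ over $Q\setminus K$, and therefore $\Sigma\subset K$.
\end{proof}

\section{Appendix: Vacuum Data With Flat Metric}

The flat slice of the Schwarzschild spacetime of mass $\frac12$ has, in the notation of \eqref{con} with $s=r$,
\[
P_0=-2r^{-3/2},\qquad a_0=\tfrac12r^{-3/2},\qquad\omega=0,\qquad\sigma=0 .
\]
Its extrinsic curvature $k_0$ has trace at most $-\frac12r^{-3/2}$ on every plane. The unit sphere is a MOTS with stability operator $L=-\Delta+1$. We perturb $k_0$ while keeping the metric flat, using the hyperbolic form of the constraints found by R\'acz \cite{Racz}.

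\begin{lemma}\label{vac}
There are vacuum data $(g_E,k)$ on $\{0<r<2\}$, with $k=k_0$ for $r\le\frac12$ and $k$ arbitrarily close to $k_0$ elsewhere, which contain a strictly stable MOTS arbitrarily $C^4$-close to the unit sphere. The MOTS has $\chi_+\not\equiv0$, and bounds a strictly convex body of revolution $K$ with
\[
B_\rho(z_0e_3)\subset K\subset\{x_1^2+x_2^2\le\rho^2\}
\]
for some $\rho$ close to $1$ and some small $z_0>0$.
\end{lemma}

\begin{proof}
We work with fields invariant under the group $O(2)$ fixing the vertical axis, and prescribe $\sigma$. By \eqref{con}, the vacuum constraints are
\[
a=-\frac P4+\frac{|\sigma|^2+2|\omega|^2}{2P},\qquad
\begin{aligned}
\partial_rP&=\dv\omega+\tfrac2r(a-\tfrac12P),\\
\partial_r\omega&=d(a+\tfrac12P)-\tfrac2r\omega-\dv\sigma .
\end{aligned}
\]
An invariant form $\omega$ is closed on each sphere, and so
\[
d(a+\tfrac12P)=-\frac aP\,dP+\frac2P\nabla_\omega\omega+\frac{d|\sigma|^2}{2P}.
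\]
After this substitution, and multiplication of the first evolution equation by $-a/P$, the system for $(P,\omega)$ is symmetric hyperbolic near the background, where $-a/P=\frac14$.

Let $\sigma=\kappa\sigma_1$, with $\sigma_1$ invariant and supported in $\frac12\le r\le\frac34$, and start from the background at $r=\frac12$. For small $\kappa$ the solution exists up to $r=2$ and depends smoothly on $\kappa$. By uniqueness it is invariant, and so it solves the constraints.

Let $Y_l$ be the Legendre polynomial of degree $l\ge2$, regarded as a function of $c=\cos\vartheta$ on the unit sphere, and let $\mathring\nabla^2$ be the trace-free Hessian there. For $\sigma_1=\varsigma(r)\mathring\nabla^2Y_l$, the $\kappa$-derivatives of $P$ and $\omega$ at $\kappa=0$ are $p(r)Y_l$ and $w(r)\,dY_l$, where
\[
p'+\frac{3}{2r}\,p=-\frac{l(l+1)}{r^2}\,w,\qquad w'+\frac2r\,w-\frac p4=\frac{l(l+1)-2}{2r^2}\,\varsigma .
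\]
Any value of $p(1)$ can be attained. Indeed, take a solution with $\varsigma=0$ having that value, and cut off $p$ within $[\frac12,\frac34]$ so that it vanishes for $r\le\frac12$. Then define $w$ by the first equation and $\varsigma$ by the second. Superposing $l=2$ and $l=3$, we arrange that $\partial_\kappa P=-L\psi$ at $r=1$, $\kappa=0$, where
\[
\psi=Y_2-\tfrac1{10}Y_3=-\tfrac12+\tfrac3{20}c+\tfrac32c^2-\tfrac14c^3 .
\]

Since $L$ is invertible, the implicit function theorem gives an invariant MOTS $r=1+\kappa\psi+O(\kappa^2)$, with the error bounded in any fixed $C^j$ norm. For small $\kappa>0$ it is strictly stable and strictly convex. Along it we have $\sigma=0$ and $\omega=O(\kappa)$, and $dr=O(\kappa)$ on tangent vectors. The trace-free part of $\chi_+$ is therefore $-\kappa\mathring\nabla^2\psi+O(\kappa^2)$, which is not identically zero.

The support function of the enclosed body $K$ is $h=1+\kappa\psi+O(\kappa^2)$ in $C^4(S^2)$, and hence also in $C^2[-1,1]$ as a function of $c$. Since $\psi''\ge\frac32$ and $\psi'(0)>0$, for small $\kappa>0$ the function $h$ is convex in $c$ and $z_0:=h'(0)>0$. With $\rho=h(0)$ we obtain $h(c)\ge\rho+z_0c$, and the right side is the support function of $B_\rho(z_0e_3)$. Finally, $h=\rho$ in all horizontal directions, which places $K$ in the cylinder.
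\end{proof}

\end{document}
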